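\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{cite}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\polylog}{\lg^{\Oh(1)} n}
\newcommand{\term}[1]{\emph{\textbf{#1}}}

\title{Competing with Lempel Ziv in Polylogarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We give two randomized compressors that encode a read-only text of length $n$ over an integer alphabet in $n\polylog$ time with only $\polylog$ bits of working space. The first produces $\Oh(z\lg(2n/z))$ words if the text has $z$ LZ77 factors. Its output size is worst-case optimal in terms of the substring complexity $\delta$, and decoding takes near-linear time. The second attains the compression ratio of LZ78 on every text, up to a factor $1+\epsilon$ and a vanishing additive term. Its output is also within a constant factor of the smallest grammar, up to $\sqrt n\,\polylog$ bits, and decoding takes polynomial time. Neither compressor writes out a factorization, and we show that a good one cannot be written with these resources.
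\end{abstract}

\section{Introduction}
Good compression usually costs memory. A compressor profits from a repetition by recognizing it, and so it maintains a dictionary of what it has read. Tools that bound their memory by a sliding window miss every repetition that reaches beyond the window. This hurts whenever the data is much larger than the memory of the machine that compresses it.

The classic dictionary methods are the LZ77~\cite{lz77} and LZ78~\cite{lz78} factorizations. Fischer, I and K\"oppl~\cite{fik} compute both in linear time within $(1+\epsilon)n\lg n+\Oh(n)$ bits, including the output. Later work lowered the space to the size of the text, or of its compressed form. If the output goes to a write-only stream, one can ask for much less: does a fast compressor need a dictionary at all?

We show that it does not. Call an algorithm \term{lean} if it runs in $\tO(n)$ time with $\polylog$ bits of working space, where $\tO$ hides factors $\polylog$. Let $z_{77}$ and $z_{78}$ be the numbers of LZ77 and LZ78 factors, $g$ the size of a smallest grammar, and $\delta$ the substring complexity.
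\begin{itemize}
\item A lean encoder compresses every text to $\Oh(\delta\lg(2n/\delta))\subseteq\Oh(z_{77}\lg(2n/z_{77}))$ words, from which the text is decoded in $\tO(n)$ time (Theorem~\ref{thm:77}). In terms of $n$ and $\delta$, no encoder has an asymptotically better guarantee, whatever its resources~\cite{knp}.
\item No lean algorithm can write out a factorization with even $n/2$ factors for all texts with $z_{77}\le 2n^{4/5}$ (Theorem~\ref{thm:lb}). So the output format has to differ from that of LZ77.
\item A lean encoder compresses every text to $\Oh(g)+\tO(\sqrt n)$ words, and matches the leading term of the LZ78 code length up to a factor $1+\epsilon$. Decoding takes polynomial time (Theorem~\ref{thm:78}).
\end{itemize}
Our encoders visit the text in a random order and write checksums. The decoder builds the dictionary, predicts most of what comes next, and uses the checksums to fill in the rest. The random order spreads the unpredictable parts evenly. The encoder therefore only needs to know how much is new at each stage, and this can be estimated in small space.

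The encoders are Monte Carlo algorithms: on each text they fail with polynomially small probability. We do not optimize the logarithmic factors, which are large. We leave open whether a lean encoder with an efficient decoder can reach $\Oh(z_{77})$ words.

\subsubsection{Related Work. }
For LZ77, $\Oh(n\lg\sigma)$ bits suffice for linear time~\cite{fiks}, and for sublinear time if the alphabet size $\sigma$ is small~\cite{kk24}. In $\tO(n)$ time one can compute an approximate factorization within $\Oh(z_{77})$ words~\cite{fggk}, or a compressed index within $\Oh(\delta\lg(n/\delta))$ words~\cite{kos}. The trade-off of~\cite{kkp} takes $\tO(n^2/s)$ time with $s$ words. For LZ78, the main memory has been reduced to $\Oh(z_{78}\lg\sigma)$ bits with the help of a disk~\cite{acnr}. To our knowledge, all earlier near-linear-time compressors with comparable guarantees and efficient decoding need memory of the order of their output size, up to logarithmic factors.

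Polylogarithmic memory has been studied for sequential access. Gagie~\cite{gagie} showed that polylogarithmically many passes over one stream do not allow good grammar compression. Gagie and Gawrychowski~\cite{gg} obtain a grammar whose size is at most quadratic in the optimum by using several writable streams. We use random access to the text, but no writable storage besides the working space.

Compression by checksums goes back to Slepian and Wolf~\cite{sw}. It has been carried over to individual sequences and their Lempel Ziv complexity~\cite{ziv84,merhav}, and to Kolmogorov complexity~\cite{bz}. The decoders in these works search exponentially large sets.

We use several known techniques. Sending hash values level by level under an erasure code comes from document exchange~\cite{ims}, where the receiver already owns a similar file. The parsing in Sect.~\ref{sec:77} is the restricted recompression of~\cite{krrw}, a variant of Je\.z's recompression~\cite{jez}. Its analysis in Lemmas~\ref{lem:local} and~\ref{lem:size} follows~\cite{knp,kk23} and is included for completeness. Lemma~\ref{lem:price} combines random scrambling and short inner codes~\cite{smith} with the shrinking rounds of sparse recovery~\cite{glps}. Theorem~\ref{thm:lb} applies the Borodin--Cook method~\cite{bc} as Dinur~\cite{dinur} did for collision search.

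\section{Preliminaries}\label{sec:prelim}
The text $T[1..n]$ is a string over $\Sigma=\{0,\dots,\sigma-1\}$ with $2\le\sigma=n^{\Oh(1)}$. We work on a word RAM with words of $\Theta(\lg n)$ bits. The encoder has read-only random access to $T$, a source of random bits, and a write-only output stream that does not count as working space. The decoder receives nothing but this stream, so all parameters and random seeds it needs are written there.

An event holds \term{w.h.p.} if its probability is at least $1-n^{-c}$, for a constant $c$ that may be fixed arbitrarily in advance. A quantity is \term{negligible} if it is $n^{-\omega(1)}$. An encoder that is about to exceed its time or space bound stops, and this counts as a failure. We assume that $n$ is large and that the constant $\epsilon\le1/4$ is a power of two. Powers of $\lg n$ are rounded up where integers are needed.

\subsection{Lempel Ziv Factorization}
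Both factorizations split $T$ from left to right.
\begin{definition}
Each \term{LZ77 factor} is the longest prefix of the remaining text that also starts at an earlier position, or a single letter if there is no such nonempty prefix.
\end{definition}
\begin{definition}
Each \term{LZ78 factor} is the shortest nonempty prefix of the remaining text that is not an earlier factor, or the whole remaining text if there is no such prefix.
\end{definition}
The LZ77 factorization has the fewest factors among all factorizations into letters and substrings that start earlier. Every nonempty prefix of an LZ78 factor is a factor, so LZ78 factors have length at most $\sqrt{2n}$. The usual LZ78 code has $z_{78}(\lg z_{78}+\lg\sigma+\Oh(1))$ bits.

Let $g$ be the smallest total length of the right-hand sides of a context-free grammar generating only $T$. Let $d_m$ be the number of distinct substrings of length $m$, and $\delta=\max_m d_m/m$. It is known that $\delta\le z_{77}\le g=\Oh(z_{78})$~\cite{rytter,knp}.

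\subsection{Random Tools}\label{sec:tools}
The \term{name} of a string consists of its length and its Karp--Rabin fingerprint~\cite{kr}, and takes $\Oh(\lg n)$ bits. Names can be updated under concatenation and for a sliding window in $\tO(1)$ time. The name of a single letter reveals the letter. W.h.p.\ distinct substrings of $T$ have distinct names, and we assume this from now on. All primes we need have $\Oh(\lg n)$ bits and are found w.h.p.\ in $\tO(1)$ time by random trials.

\subsubsection{Hash Functions. }
We use Nisan's generator~\cite{nisan} in the manner of~\cite{indyk}. For $m=n^{\Oh(1)}$ and $\lg^2n\le s=\polylog$, it yields a function $h:[1..m]\to\{0,1\}^s$ that is evaluated from a seed of $\Oh(s\lg n)$ bits in $\tO(1)$ time and space. Consider any automaton with $2^s$ states that reads $h(1),\dots,h(m)$ once, with transitions that may depend on the index. Its acceptance probability is within $2^{-s}$ of that for a truly random function.

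Unless stated otherwise, a \term{hash function} is such a function with a fresh seed. Whenever we analyze one, $T$ and all earlier random choices are fixed, and the event in question is decided by polylogarithmically many running sums or minima of $\Oh(\lg n)$ bits. We can therefore treat the hash values as independent and uniform in the desired range, with negligible error. The same holds for expectations of polynomially bounded counts.

\subsubsection{Epochs. }
To order at most $n$ items randomly, a hash function gives each item $i$ an integer $r_i\ge0$ with $\Pr[r_i\ge t]=(1-\epsilon)^t$, truncated at $E=\lg^2n$. The \term{epoch} of $i$ is $E-r_i$. Epochs are processed in increasing order, so their expected sizes grow geometrically. The \term{pioneers} of a set of items are its members with the smallest epoch.

\begin{lemma}\label{lem:pioneer}
A fixed set has at most $1+2\epsilon$ pioneers in expectation. The probability that it has more than $\lg^2n$ pioneers is negligible.
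\end{lemma}
\begin{proof}
Truncation occurs with negligible probability, so we ignore it. Let the set have $j\ge1$ members, and put $p_t=\Pr[r_i=t]$ and $F_t=\Pr[r_i\le t]$. The expected number of pioneers is
\[
\sum_t j\,p_tF_t^{j-1}=\frac1{1-\epsilon}\sum_t j\,p_{t+1}F_t^{j-1}\le\frac1{1-\epsilon},
\]
because the second sum is at most the probability that the maximum is unique. If exactly $y$ members have $r_i\ge t$, then all of them have $r_i=t$ with probability $\epsilon^y$. A union bound over $t<E$ gives the second claim.
\qed\end{proof}

\subsubsection{Sums over Distinct Keys. }
The following is a form of distinct sampling~\cite{gt}.
\begin{lemma}\label{lem:sample}
Suppose that a lean algorithm enumerates, with repetitions, a set $U$ of keys of $\Oh(\lg n)$ bits. Suppose that another one evaluates a function $\varphi:U\to[0..M]$ with $M=\polylog$. For every constant $a$, a lean algorithm finds w.h.p.\ an integer $B$ with
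\[
\sum_{u\in U}\varphi(u)\le B\le\sum_{u\in U}\varphi(u)+|U|/\lg^an .
\]
\end{lemma}
\begin{proof}
Put $\eta=1/\lg^an$ and $Y=(M+1)^2\eta^{-2}\lg^2n$. For $t=0,1,\dots$, select each key with probability $2^{-t}$ by hashing. Stop at the first $t$ for which at most $Y$ distinct keys are selected. Return $2^t$ times the sum of $\varphi(u)+\eta/2$ over these keys, rounded down.

If $|U|\le Y$, this is correct with $t=0$. Otherwise, by a Chernoff bound, we stop w.h.p.\ no later than the first $t$ with $|U|2^{-t}\le Y/2$, and hence with $|U|2^{-t}>Y/4$. For each such $t$, Bernstein's inequality shows that the sum deviates from its mean by more than $\eta|U|2^{-t}/2$ with probability $\exp(-\Omega(\eta^2Y/(M+1)^2))$. This is negligible.
\qed\end{proof}

\subsubsection{Groups. }
Suppose that the indices $1,\dots,m$ carry weights that the encoder does not know. The weights are multiples of $1/n$ in $[0,\Oh(\lg n)]$, and their sum is at most a known \term{budget} $B$. Here $m,B=n^{\Oh(1)}$. Put $R=\lfloor B/\lg^5n\rfloor+1$, take a hash function $h$ with values in $[0..R-1]$, and place index $i$ in \term{group} $(i+h(\lceil i/R\rceil))\bmod R$. The groups can be enumerated one after the other in $\tO(m+R)$ total time and polylogarithmic space.

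\begin{lemma}\label{lem:group}
W.h.p.\ every group has weight at most $\Lambda:=\lg^5n+\lg^4n$.
\end{lemma}
\begin{proof}
Pad the indices to a multiple of $R$ with weight zero. A group receives one uniformly random index from each row of $R$ consecutive indices, independently for each row. Its weight has mean at most $\lg^5n$ and variance $\Oh(\lg^6n)$. By Bernstein's inequality it exceeds $\Lambda$ with probability $\exp(-\Omega(\lg^2n))$.
\qed\end{proof}

\section{LZ77}\label{sec:77}
We define a parse tree of $T$ that has few distinct nodes and can be computed locally. The encoder cannot remove the duplicates among the nodes, because it does not remember them. The decoder, however, learns the tree from the top, so it knows which nodes of the current level are equal before it knows their children. It can cancel the contribution of every repeated node from a checksum.

\begin{theorem}\label{thm:77}
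There are a lean encoder and a decoder running in $\tO(n)$ time such that for every text $T$, w.h.p., the decoder returns $T$ and the encoding takes
\[
\Oh\Bigl(\delta\lg\Bigl(2+\frac{n\lg\sigma}{\delta\lg n}\Bigr)\Bigr)\subseteq\Oh\Bigl(z_{77}\lg\frac{2n}{z_{77}}\Bigr)\quad\text{words.}
\]
\end{theorem}

\subsection{The Parse Tree}
Each \term{level} $k$ partitions $T$ into \term{blocks}, and level $0$ consists of the letters. \term{Boundary} $i\in[0..n]$ lies between $T[i]$ and $T[i+1]$. Put $\ell_k=(8/7)^{\lfloor k/2\rfloor}$, and call a block \term{short} on level $k$ if its length is at most $\ell_k$. Level $k+1$ arises from level $k$ by deleting every boundary between adjacent short blocks $u,v$ such that
\[
u=v\quad\text{(if $k$ is even)},\qquad h_k(u)=0\text{ and }h_k(v)=1\quad\text{(if $k$ is odd)}.
\]
Here $h_k$ assigns pairwise independent random bits to names, independently for each $k$. The last level $H=\Oh(\lg n)$ is the first one with $\ell_H\ge n$.

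Let $\alpha_k=1+\sum_{j<k}\lfloor\ell_j\rfloor\le17\ell_k$. The \term{$\beta$-context} of a boundary $i$ is $T[i-\beta+1..i+\beta]$, where positions outside $T$ hold a blank.

\begin{lemma}\label{lem:local}
(a) The boundaries inside a level-$k$ block, on all levels up to $k$, are those obtained by running the construction on the content of the block alone.
(b) Whether $i$ is a boundary on level $k$ depends only on its $\alpha_k$-context and the functions $h_j$.
(c) Any $m$ consecutive positions contain at most $2+4m/\ell_k$ boundaries of level $k$ in expectation.
\end{lemma}
\begin{proof}
The deletion of a boundary depends only on the two adjacent blocks. This gives (a), since both ends of the block are boundaries on all levels up to $k$. It also gives (b) by induction, since the deletion of $i$ after level $k$ is determined by the letters and the level-$k$ boundaries within distance $\lfloor\ell_k\rfloor$ of $i$.

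Claim (c) is clear for $k=0$, and for odd $k$ it follows from the claim for $k-1$. Now assume it for an even $k$. Adjacent short blocks of level $k+1$ are distinct. Otherwise, by (a), both would consist of copies of the same short level-$k$ block, and the boundary between them would have been deleted. Suppose that our range has $Y$ boundaries on level $k+1$. At most $m/\ell_k$ of the blocks between them are not short. So at least $Y-2-2m/\ell_k$ boundaries separate two short blocks, and each of these is deleted with probability $1/4$. The expected number on level $k+2$ is therefore at most
\[
\frac34\Bigl(2+\frac{4m}{\ell_k}\Bigr)+\frac12+\frac m{2\ell_k}=2+\frac{4m}{\ell_{k+2}} .
\]
\qed\end{proof}

The \term{rank} of a block is the level on which it is created. Its \term{children} are the blocks of the preceding level that it consists of. By Lemma~\ref{lem:local}(a), both depend only on its content. The \term{label} of a block consists of its name and rank. The \term{record} of a block of positive rank consists of the labels of its first and last child. If these labels are equal, the block is a power of that child, and the exponent follows from the lengths. Otherwise the block has exactly these two children. Hence the labels on level $H$, together with one record per distinct block, form a run-length grammar for $T$.

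Let $N$ be the number of distinct contents of blocks, over all levels.

\begin{lemma}\label{lem:size}
$\Ex[N]+\lg n=\Oh\bigl(\delta\lg\bigl(2+\frac{n\lg\sigma}{\delta\lg n}\bigr)\bigr)$.
\end{lemma}
\begin{proof}
Every block is short on some level, since it is either merged or survives to level $H$. We count the distinct short blocks of level $k$. Put $\beta=\alpha_{k+1}=\Theta(\ell_k)$. By Lemma~\ref{lem:local}(b), the $\beta$-context of $i$ determines whether a short level-$k$ block follows $i$, and which one. So it suffices to count level-$k$ boundaries at positions whose $\beta$-context occurs for the first time.

Cut the positions into ranges $[t\beta..(t+1)\beta-1]$, and call a range new if it contains such a position. This does not depend on the random choices. Discard $\Oh(1)$ ranges near the ends of $T$. For each remaining new range, consider the $\beta$ substrings of length $4\beta$ that start in $[(t-2)\beta+1..(t-1)\beta]$. They contain the contexts of all positions of the range, so they are first occurrences as well. Different ranges give different starting positions. Thus there are at most $d_{4\beta}/\beta+\Oh(1)$ new ranges. Each contains $\Oh(1)$ level-$k$ boundaries in expectation by Lemma~\ref{lem:local}(c).

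With $m_k=4\alpha_{k+1}$ we obtain $\Ex[N]=\Oh(\lg n+\sum_kd_{m_k}/m_k)$. The $m_k$ are distinct, $m_k=\Theta(\ell_k)$, and $d_m/m\le\min(\sigma^m,\delta,n/m)$. If $\delta<\sqrt n$, the sum is $\Oh(\delta\lg n)$, which is the claimed bound. Otherwise, the terms with $m_k\le\log_\sigma\delta$ or $m_k\ge n/\delta$ add up to $\Oh(\delta)$. There are $\Oh(\lg(2+\frac{n\lg\sigma}{\delta\lg n}))$ other terms, each at most $\delta$.
\qed\end{proof}

\subsection{Algorithm}
\subsubsection{Outline. }
We assign epochs to the text positions. For a rank $k\ge1$ and an epoch $e$, define an array $x_{k,e}[1..n]$ as follows. If position $i$ has epoch $e$ and a block of rank $k$ starts there, then $x_{k,e}[i]$ is the record of that block. All other entries are zero. These arrays are never stored. The encoder works in three phases.
\begin{description}
\item[Parsing:] Choose functions $h_k$ for which $N$ is small and the entries are cheap to compute.
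\item[Counting:] Estimate, for each array, how many of its entries the decoder will not know.
\item[Sending:] Write the labels on level $H$. Then write checksums of the arrays, for $k=H,\dots,1$ and, within each rank, for $e=0,\dots,E$.
\end{description}
For example, the text $\mathtt{abababcc}$ may have $\mathtt{ab|ab|ab|cc}$ as level $2$. If positions $1,3,5$ have epochs $9,7,9$, the decoder has to recover the record of $\mathtt{ab}$ only once, as $x_{2,7}[3]$. It then knows $x_{2,9}[1]$ and $x_{2,9}[5]$.

The checksums are Reed--Solomon syndromes of the groups.

\begin{lemma}\label{lem:erasure}
Let $x[1..m]$ have entries of $\Oh(\lg n)$ bits, of which the decoder knows all but at most $B$, where $m,B=n^{\Oh(1)}$. Given $B$, the encoder can write $\Oh(B)+\polylog$ words from which the decoder recovers $x$ w.h.p. Both take $\tO(m+B)$ time and access each entry once. The encoder uses polylogarithmic space.
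\end{lemma}
\begin{proof}
Give weight $1$ to the unknown entries and weight $0$ to the others. Choose a prime $q$ larger than $m$ and all entries. For each group $G$, write $\sum_{i\in G}x[i]\,i^t\bmod q$ for $t=0,\dots,\Lambda-1$. By Lemma~\ref{lem:group}, $G$ contains at most $\Lambda$ unknown entries. The decoder subtracts the known ones and solves a Vandermonde system.
\qed\end{proof}

\subsubsection{Details. }
Let $\height(i)$ be the last level on which $i$ is a boundary. By Lemma~\ref{lem:local}(b), we can test $\height(i)\ge k$ by running the construction on the $\alpha_k$-context of $i$. This is done in one scan, in which each level keeps the names of its unfinished block and of that block's last child. Testing $k=1,2,\dots$ finds $\height(i)$ in $\tO(\ell_{\height(i)})$ time and polylogarithmic space. Put $W=\sum_i\ell_{\height(i)}$. By Lemma~\ref{lem:local}(c),
\[
\Ex[W]\le W_0:=\sum_{k\le H}\bigl(2\ell_k+4(n+1)\bigr)=\Oh(n\lg n).
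\]

To compute $x_{k,e}[i]$, we check the epoch of $i$ and whether $\height(i-1)\ge k$. If both tests succeed, we walk to the next boundary of height at least $k$. The rank of a block is one more than the largest height inside it, or zero for a letter. So the heights and letters on the way give the label and the record. As the blocks of one level are disjoint, computing all entries of one array takes $\tO(W)$ time, in whatever order they are requested.

In the \textbf{parsing} phase we try $\Theta(\lg n)$ independent choices of the functions $h_k$. We abandon a choice as soon as the sum $W$ exceeds $4W_0$. For the other choices we estimate $N$ within a factor of two, by Lemma~\ref{lem:sample} with $\varphi=1$, and we keep the choice with the smallest estimate. By Markov's inequality, each choice satisfies both $W\le4W_0$ and $N\le4\Ex[N]$ with probability at least $1/2$. So w.h.p.\ the selected $N$ obeys the bound of Lemma~\ref{lem:size}. Since $\ell_H\ge n$, level $H$ has at most $W/n=\Oh(\lg n)$ blocks.

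For the \textbf{counting} phase, let $J_u$ be the set of starting positions of the blocks with content $u$. When the decoder reaches $x_{k,e}$, it has the records of all blocks of rank greater than $k$. By descending from level $H$, it finds in $\tO(1)$ time whether a block of rank $k$ starts at a given position $i$, and if so its label. It also has the records of all rank-$k$ blocks that start at a position of smaller epoch. Hence it knows $x_{k,e}[i]$ unless $i$ is a pioneer of some $J_u$ with $u$ of rank $k$.

We apply Lemma~\ref{lem:sample} with $a=2$ to the names of the rank-$k$ blocks, letting $\varphi(u)$ be the number of pioneers of $J_u$ that have epoch $e$. This number is computed by two scans over level $k$. By Lemma~\ref{lem:pioneer}, it is w.h.p.\ at most $\lg^2n$ for all $u$. We obtain upper bounds $B_{k,e}$ on the numbers of unknown entries. Their sum exceeds the total number of pioneers by $\Oh(N)$, and that number has expectation at most $2N$. We try $\Theta(\lg n)$ epoch assignments and keep the one with the smallest sum. Then $\sum_{k,e}B_{k,e}=\Oh(N)$ w.h.p.

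The \textbf{sending} phase applies Lemma~\ref{lem:erasure} to $\Oh(\lg^3n)$ arrays. It takes $\tO(n)$ time and writes $\Oh(N+\lg^bn)$ words, for some constant $b$. If the estimate of $N$ is below $\lg^bn$, the encoder instead collects all distinct labels and records in its memory and writes them directly. In both cases the output has $\Oh(N+\lg n)$ words. The decoder recovers the arrays in order, keeps the records in a search tree, and finally expands the grammar. This takes $\tO(n)$ time and proves Theorem~\ref{thm:77}.

\subsection{Explicit Factorizations}
An \term{explicit factorization} lists factors of $T$ in text order, each given as a letter or as a length together with an earlier starting position. It need not be greedy. Such an output shows where the repetitions are, and finding this out is expensive.

\begin{theorem}\label{thm:lb}
Let $\mu\ge4$ be an integer such that $\mu^2$ divides $n$, and let $\lg n\le S=o(n/\mu^2)$. Consider a randomized algorithm with $S$ bits of working space for texts over an alphabet of size $n/\mu$. Suppose that on every text with $z_{77}\le2n/\mu$ it outputs, with probability at least $1/2$, an explicit factorization with at most $n/2$ factors. Then it makes $\Omega(n^{3/2}/(\mu^2\sqrt S))$ accesses to the text in the worst case.
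\end{theorem}
\begin{proof}
Put $m=n/\mu$ and $d=n/\mu^2$. The text consists of $m$ slots. Each slot has an independent uniform type $a\in[1..d]$ and holds the letters $(a,1)\cdots(a,\mu)$. Then $z_{77}\le d\mu+m=2n/\mu$.

A slot in which no two consecutive letters share a factor contains at least $\mu-1$ factor starts. With at most $n/2$ factors there are at most $2m/3$ such slots. For every other slot $i$, the factorization points to a slot $j<i$ of the same type. With $\Oh(\lg n)$ more bits of memory, the algorithm can thus output pairs $(i,j)$ with $j<i$ and distinct $i$. On success there are at least $m/3$ pairs, and all are correct.

We may assume that the algorithm makes at most $n^2$ accesses. Let it use a fresh string of random bits after each access, and fix these strings so that it succeeds on at least half of our texts. Choose $k=S+\Oh(\lg n)$ such that there are at most $2^{k-2}$ combinations of an access count and a memory state. Cut the computation into phases of $h=\lfloor\sqrt{kd}/10\rfloor$ accesses.

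Fix a phase and its initial state. Reveal the types of the slots it accesses, and then those of the slots in its first $k$ pairs. These are at most $h'=h+2k\le0.3\sqrt{kd}$ slots, since $k=o(d)$. The pairs form a forest. So if there are $k$ pairs and all are correct, then at least $k$ revealed slots repeat a type revealed before. The probability of this is at most
\[
\binom{h'}{k}\Bigl(\frac{h'}{d}\Bigr)^k\le\Bigl(\frac{\mathrm e\,h'^2}{kd}\Bigr)^k\le2^{-k}.
\]
By a union bound, there is a text on which the algorithm succeeds and every phase outputs fewer than $k$ pairs. On this text it makes at least $(m/(3k)-1)h=\Omega(m\sqrt{d/S})$ accesses.
\qed\end{proof}

For $\mu=n^{1/5}$, an algorithm with polylogarithmic space thus needs $n^{1.1-o(1)}$ time to get down to $n/2$ factors. Theorem~\ref{thm:77} compresses the same texts to $\tO(n^{4/5})$ words in $\tO(n)$ time.

\section{LZ78}\label{sec:78}
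The encoding of Sect.~\ref{sec:77} may pay for one junction between two factors on every level of the tree. We now avoid this loss by sending the letters themselves. The decoder predicts each letter with a probability distribution, and the checksums supply roughly as many bits as an arithmetic coder would spend with these predictions.

\begin{theorem}\label{thm:78}
For every constant $\epsilon>0$ there are a lean encoder and a polynomial-time decoder such that for every text $T$, w.h.p., the decoder returns $T$ and the number of bits of the encoding is at most
\[
\min\Bigl\{\Oh(g\lg n),\ (1+\epsilon)\,z_{78}(\lg z_{78}+\lg\sigma)+\Oh\Bigl(z_{78}\lg\frac{2n}{z_{78}}\Bigr)\Bigr\}+\tO(\sqrt n).
\]
\end{theorem}
Since $z_{78}=\Oh(n/\log_\sigma n)$~\cite{lz78}, we have $z_{78}\lg(2n/z_{78})=o(n\lg\sigma)$. So on every text the compression ratio is at most $1+\epsilon$ times that of LZ78, plus $o(1)$. The exponent of the decoding time depends on $\epsilon$. It suffices to prove the theorem with $1+\Oh(\epsilon)$ in place of $1+\epsilon$.

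\subsection{Algorithm}
For a power of two $L\le n$, we cut $T$ into $K=\lfloor n/L\rfloor$ \term{segments} of length $L$. The remaining letters are written verbatim. We assign epochs to the segments.

An interval inside a segment is a \term{copy} if its content also occurs inside a segment of smaller epoch, or starts further left in the same segment. Every subinterval of a copy is a copy. A \term{parse} of an interval partitions it into copies and single letters, called literals. A literal has the \term{price} $1+\lceil\lg\sigma\rceil$, and a copy of length $\ell$ has the price $1+\lceil\lg n\rceil+2\lceil\lg(\ell+1)\rceil$. Let $\opt(I)$ be the smallest total price of a parse of $I$. Let $P_e$ be the sum of $\opt(X)$ over the segments $X$ of epoch $e$, and $P=\sum_eP_e$.

Although the epochs scramble the text, $P$ stays small.

\begin{lemma}\label{lem:order}
With $z=z_{78}$, we have both $\Ex[P]=\Oh(g\lg n)+\tO(K)$ and
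\[
\Ex[P]\le(1+2\epsilon)\,z(\lg z+\lg\sigma)+\Oh(z\lg(2n/z))+\tO(K\sqrt n).
\]
\end{lemma}
\begin{proof}
By~\cite{gjl}, $T$ has a grammar with $\Oh(g)$ binary rules whose derivation tree has height $\Oh(\lg n)$. Each segment is tiled by $\Oh(\lg n)$ nodes of this tree. We obtain a parse by repeatedly replacing an inner node that is not a copy by its two children. For a nonterminal $A$, let $J_A$ be the set of segments that entirely contain a node labeled $A$. Such a node is replaced only if its segment is a pioneer of $J_A$ and it is the leftmost node labeled $A$ in that segment. By Lemma~\ref{lem:pioneer}, there are $\Oh(g)$ replacements in expectation. This gives the first bound.

For the second bound, at most $K$ LZ78 factors cross the end of a segment. We parse them into literals, at a price of $\tO(K\sqrt n)$. Every factor inside a segment is parsed into its longest prefix that is a copy, followed by literals. There are at most $z$ such copies, of total length at most $n$. By concavity their total price is at most $z\lg n+\Oh(z\lg(2n/z))=z\lg z+\Oh(z\lg(2n/z))$.

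It remains to count the literals. For a factor $v$, let $J_v$ be the set of segments that entirely contain a factor with prefix $v$. Charge a literal in a factor $f$ to the prefix $v$ of $f$ that ends with it; this prefix is itself a factor. That occurrence of $v$ is not a copy. So its segment is a pioneer of $J_v$, and $f$ is the leftmost factor with prefix $v$ in the segment. By Lemma~\ref{lem:pioneer}, there are at most $(1+2\epsilon)z$ such literals in expectation.
\qed\end{proof}

The encoder cannot afford to compute these parses, so we turn their prices into prices of single letters. A \term{price list} is a function $\lambda$ on $\Sigma$ with $\sum_a2^{-\lambda(a)}\le1$ whose values are multiples of $1/n$ or infinite.

\begin{lemma}\label{lem:model}
Each position $i$ of a segment $X$ has a price list $\lambda_i$ with values $\Oh(\lg n)$ such that $\sum_{i\in X}\lambda_i(T[i])\le\opt(X)+3$. The list is computable in polynomial time from the segments of smaller epoch and the letters of $X$ before $i$.
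\end{lemma}
\begin{proof}
Consider a random process that fills $X$ from left to right by repeatedly tossing a fair coin. On heads it appends a uniform letter. On tails it picks $j\in[1..n]$ uniformly and $\ell\ge1$ with probability $1/(\ell(\ell+1))$, and appends the letters at positions $j,\dots,j+\ell-1$ one by one. A position reads as $0$ unless it lies in a segment of smaller epoch or has already been filled by the process. The process follows an optimal parse of $X$ with probability at least $2^{-\opt(X)}$.

Let $p_i(a)$ be the probability that it puts $a$ at position $i$, given that it has reproduced $X$ up to there. This rational number is computed by dynamic programming over the source position and the number of letters copied so far. Let $\lambda_i(a)$ be
\[
-\lg\bigl((1-1/n)\,p_i(a)+1/(n\sigma)\bigr),
\]
rounded up to a multiple of $1/n$. Then $\lambda_i(a)\le\lg(n\sigma)+1$ and $\lambda_i(a)\le-\lg p_i(a)+3/n$. The claim follows because $\prod_{i\in X}p_i(T[i])\ge2^{-\opt(X)}$.
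\qed\end{proof}

The next lemma takes the role of Lemma~\ref{lem:erasure}. It transmits letters at their total price, although only the decoder knows the price lists.

\begin{lemma}\label{lem:price}
Let $x[1..m]$ be a string over $\Sigma$. Suppose that the decoder has price lists with $\lambda_i(x[i])\le c\lg n$ for a constant $c$, and $\sum_i\lambda_i(x[i])\le B$, where $m,B=n^{\Oh(1)}$. Given $B$, the encoder can write $(1+\Oh(\epsilon))B+\polylog$ bits, in $\tO(m+B)$ time and polylogarithmic space, from which the decoder recovers $x$ w.h.p.\ in polynomial time.
\end{lemma}
\begin{proof}
Form groups with the weights $\lambda_i(x[i])$. By Lemma~\ref{lem:group}, each group has total price at most $\Lambda$. Let $\tau=C\lg n$ for a large constant $C\ge64c/\epsilon^4$. Choose a prime $q>\sigma$ between $2^{(1+\epsilon)\tau}$ and twice this value, and a uniform residue $\rho$ modulo $q$.

Each group is treated in $\Theta(\lg n)$ rounds $r=0,1,\dots$. Put $\Lambda_r=\max(\epsilon^r\Lambda,\lg^3n)$. In round $r$, a hash function distributes all indices of the group over $b_r=\lceil\Lambda_r/((1-\epsilon)\tau)\rceil$ buckets. For each bucket the encoder writes the sum of $x[i]\rho^i\bmod q$ over its indices. The groups share the hash function of each round. One pass over a group yields the sums for all rounds. They take
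\[
\sum_rb_r\lceil\lg q\rceil=(1+\Oh(\epsilon))\Lambda+\Oh(\lg^4n)=(1+\Oh(\epsilon))\lg^5n
\]
bits. This gives the claimed length, time and space.

Call an index open until the decoder has recovered its letter. The load of a bucket is the total price of the true letters at its open indices. For each bucket, the decoder tries all assignments of letters to the open indices that have total price at most $\tau$, and accepts one that matches the checksum. Since $\sum_a2^{-\lambda_i(a)}\le1$, there are at most $2^\tau$ such assignments, also on every initial part of the bucket. So a depth-first search lists them in polynomial time.

Consider the ideal run, in which exactly the buckets of load at most $\tau$ are recovered. It does not depend on $\rho$. Each wrong assignment tried in it matches with probability at most $m/q$. Hence the real run differs from the ideal one with probability at most $n^{\Oh(1)}2^{-\epsilon\tau}$, where the first factor does not depend on $C$. This is small enough for large $C$, and it remains to analyze the ideal run.

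We claim that w.h.p.\ the open indices of a group have total price at most $\Lambda_r$ before round $r$. This holds for $r=0$; assume it for $r$. The load $Y$ of a bucket then has mean at most $(1-\epsilon)\tau$ and variance at most $c\tau\lg n=\tau^2c/C$. Put
\[
\psi(Y)=\tfrac2\epsilon\max\bigl(0,\,Y-(1-\epsilon/2)\tau\bigr).
\]
Since $\psi(Y)\ge Y$ for $Y>\tau$, the price that stays open is at most the sum $\Psi$ of $\psi(Y)$ over the buckets. We have $\Ex[\psi(Y)]\le\frac2\epsilon\Ex|Y-\Ex Y|\le\frac2\epsilon\tau\sqrt{c/C}$ and $b_r\le2\Lambda_r/\tau$. Thus $\Ex[\Psi]\le\epsilon\Lambda_r/2$. Moving index $i$ to another bucket changes $\Psi$ by at most $\frac2\epsilon\lambda_i(x[i])$. By McDiarmid's inequality,
\[
\Pr[\Psi>\epsilon\Lambda_r]\le\exp\bigl(-\epsilon^4\Lambda_r/(8c\lg n)\bigr),
\]
which is negligible. As $\epsilon\Lambda_r\le\Lambda_{r+1}$, the claim follows.

Finally, an open index stays open in a round only if the other indices in its bucket have load more than $\tau-c\lg n\ge(1-\epsilon/2)\tau$. While the claim holds, Chebyshev's inequality bounds the probability of this by $4c/(\epsilon^2C)<1/2$. After $\Theta(\lg n)$ rounds, w.h.p.\ no index is open.
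\qed\end{proof}

We need a budget for each epoch. Its computation is deferred to Sect.~\ref{sec:budget}.

\begin{lemma}\label{lem:budget}
A lean algorithm computes w.h.p.\ numbers $B_e\ge P_e+3K$ for $e\in[0..E]$ such that $\sum_eB_e\le(1+\Oh(1/\lg n))P+\Oh(\delta)+\tO(K)$.
\end{lemma}

We cannot apply Lemma~\ref{lem:price} to a whole epoch at once, since the price list of a letter depends on the preceding letters of its segment. Instead, all segments of epoch $e$ advance in parallel, by one letter per \term{step}. To make the steps equally expensive, a hash function gives the $j$-th segment a \term{delay} $s_j\in[0..D-1]$, where $D=L\lceil\lg n\rceil$.

For each step $t=1,\dots,D+L$ we define a string $x_t[1..K]$. If segment $j$ has epoch $e$ and $1\le t-s_j\le L$, then $x_t[j]$ is its $(t-s_j)$-th letter, with the price list of Lemma~\ref{lem:model}. Otherwise $x_t[j]=0$, with the list that gives price zero to $0$ and infinite price to all other letters. Having decoded the earlier epochs and steps, the decoder can compute all price lists for $x_t$.

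The prices of the text letters do not depend on the delays, and each letter falls into step $t$ with probability at most $1/D$. So the price of $x_t$ is a sum of $K$ independent terms of size $\Oh(\lg n)$, with mean at most $(P_e+3K)/D\le B_e/D$. By a Chernoff bound it is w.h.p.\ at most $(1+\epsilon)B_e/D+\lg^3n$. We send $x_t$ by Lemma~\ref{lem:price} with this budget.

One epoch takes $(D+L)\cdot\tO(K+B_e/D)=\tO(n)$ time and $(1+\Oh(\epsilon))B_e+\tO(L)$ bits. Hence the encoder is lean, and the whole encoding has at most
\[
(1+\Oh(\epsilon))P+\Oh(\delta)+\tO(K+L)\quad\text{bits.}
\]

The encoder knows the length of the encoding once it has the budgets. It tries $\Theta(\lg n)$ epoch assignments for each of the two values $L=\Theta(\sqrt n)$ and $L=\Theta(n^{3/4})$, and writes only the shortest encoding. By Markov's inequality, an assignment has $P\le(1+\epsilon)\Ex[P]$ with probability at least $\epsilon/(1+\epsilon)$. So w.h.p.\ this happens at least once for each value of $L$.

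We now apply Lemma~\ref{lem:order}. The first value of $L$ gives $\Oh(g\lg n)+\tO(\sqrt n)$ bits. If $z_{78}\le n^{4/5}$, this implies the second bound of Theorem~\ref{thm:78} as well, because then $g\lg n=\Oh(z_{78}\lg(2n/z_{78}))$. If $z_{78}>n^{4/5}$, the second value of $L$ gives that bound, because $\Oh(\delta)+\tO(K\sqrt n+L)=\Oh(z_{78})$. This proves Theorem~\ref{thm:78}, given Lemma~\ref{lem:budget}.

\subsection{Estimating the Budgets}\label{sec:budget}
The expensive places may form a tiny fraction of the text, so sampling positions would miss them. We instead write $P_e$, up to a small error, as a sum of bounded terms over distinct substrings, and apply Lemma~\ref{lem:sample}.

Let $w=\Oh(\lg n)$ be the largest price of a literal or copy, and $Q=w\lg^2n$. An interval $I$ inside a segment is \term{light} if $\opt(I)\le Q$, and \term{heavy} otherwise. A heavy interval is never a copy.

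\begin{lemma}\label{lem:dp}
Given an interval $I$ inside a segment, a lean algorithm decides whether $I$ is light, and if so computes $\opt(I)$.
\end{lemma}
\begin{proof}
One scan of $T$ with a sliding fingerprint tests whether an interval is a copy. By binary search we thus find in $\tO(n)$ time the length $\operatorname{ext}(p)$ of the longest copy inside $I$ that starts after the first $p$ letters of $I$.

Let $r(b)$ be the length of the longest prefix of $I$ that has a parse of price at most $b$. Put $c_j=1+\lceil\lg n\rceil+2j$. Then $r(b)$ is the maximum of $0$, of $r(b-1-\lceil\lg\sigma\rceil)+1$, and of
\[
r(b-c_j)+\min\bigl(2^j-1,\ \operatorname{ext}(r(b-c_j))\bigr)\qquad\text{for }1\le j\le\lceil\lg(n+1)\rceil,
\]
capped at $|I|$, where terms with negative arguments are omitted. Indeed, each term is attained by a parse. Conversely, in an optimal parse we may replace everything before the last part by the longest prefix of at most the same price, since a suffix of a copy is a copy. Computing $r(0),\dots,r(Q)$ takes $\polylog$ evaluations of $\operatorname{ext}$.
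\qed\end{proof}

\begin{proof}[of Lemma~\ref{lem:budget}]
If $I_1,\dots,I_t$ are disjoint subintervals of $I$, then restricting an optimal parse of $I$ to them creates at most $t-1$ additional parts. Therefore
\begin{equation}\label{eq:cut}
\opt(I_1)+\dots+\opt(I_t)\le\opt(I)+(t-1)w .
\end{equation}
In particular, subintervals of light intervals are light.

Halve a segment $X$ recursively into \term{dyadic} intervals. By~\eqref{eq:cut}, at most $\opt(X)/(Q-w)$ dyadic intervals of each length are heavy. The maximal light dyadic intervals partition $X$, and their number is one more than the number of heavy ones. Using~\eqref{eq:cut} again, the sum of their $\opt$-values lies between $\opt(X)$ and $(1+\Oh(1/\lg n))\opt(X)$.

For a heavy dyadic interval $I$, let $f(I)$ be the sum of the $\opt$-values of its light halves. For a light one, let $f(I)=0$. Then $f(I)\le2Q$, and $f(I)$ is computable by Lemma~\ref{lem:dp}. If $X$ is heavy, $\sum_If(I)$ is the sum just bounded. If $X$ is light, $\sum_If(I)=0$ and $\opt(X)\le Q$.

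Call a dyadic interval \term{inner} if it is neither the first nor the last of its length in its segment. Only $\Oh(\lg n)$ dyadic intervals per segment are not inner. Let $F_{e,y}$ be the sum of $f(I)$ over the inner intervals of length $y$ in segments of epoch $e$. For an absolute constant $c'$ we get
\begin{equation}\label{eq:F}
P_e-c'KQ\lg n\le\sum_yF_{e,y}\le(1+\Oh(1/\lg n))P_e .
\end{equation}

Fix $e$ and $y$. For a position $s$, let $I(s)$ be the dyadic interval of length $y$ that follows the one containing $s$. Call $s$ relevant if $I(s)$ is an inner interval in a segment of epoch $e$. The window $T[s..s+2y-1]$ then contains $I(s)$ and lies inside that segment. Each inner interval of length $y$ in epoch $e$ arises from exactly $y$ relevant positions. For a substring $u$ of length $2y$, let $\varphi(u)$ be the sum of $f(I(s))$ over the relevant positions $s$ at which $u$ starts. Then
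\[
y\,F_{e,y}=\sum_u\varphi(u),
\]
where the sum ranges over at most $d_{2y}\le2y\delta$ distinct substrings.

Suppose that $f(I(s))>0$. Then $I(s)$ is not a copy, and so neither is the window at $s$. Hence $s$ is the leftmost occurrence of $u$ in its segment, and this segment is a pioneer of the set of segments containing $u$. By Lemma~\ref{lem:pioneer}, w.h.p.\ every $u$ has at most $\lg^2n$ such occurrences. Two scans of $T$ find them: the first determines the smallest epoch of a segment containing $u$, and the second lists them. So $\varphi(u)\le2Q\lg^2n$, and a lean algorithm computes $\varphi(u)$ from the name of $u$.

Lemma~\ref{lem:sample} with $a=3$ now gives an upper estimate of $F_{e,y}$ with error at most $2\delta/\lg^3n$. Let $B_e$ be the sum of these estimates over $y$, plus $c'KQ\lg n+3K$. There are $\Oh(\lg^3n)$ pairs $(e,y)$, so the errors add up to $\Oh(\delta)$. The lemma follows from~\eqref{eq:F}.
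\qed\end{proof}

\end{document}
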